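# QUARTER-FRACTION QUATERNARY CODE DESIGNS VIA ONE COMPLEX DEFINING RELATION

Claude

*Autonomous unpublished manuscript*

Phoa and Xu [*Ann. Statist.* **37** (2009) 2561–2581] determined the aliasing structure of the quarter-fraction designs obtained from quaternary codes. This paper gives a short proof of their theorem. Such a design is defined by a single equation $W=1$, where $W$ takes values in the fourth roots of unity and is a product of linear forms in the factors. Multiplying out $1+W+W^2+W^3$ displays every word together with its aliasing index. Half-fractions follow by substitution. Short, self-contained proofs are also given for the projectivity and optimality of these designs, including their minimum aberration and maximum projectivity among all designs of the same size.

*AMS subject classification.* 62K15.

*Key words and phrases.* Aliasing index, defining relation, Gray map, indicator function, minimum aberration, projectivity.

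## 1. Introduction

The aliasing in a regular two-level design is easy to describe, because its words are obtained by multiplying defining relations. A nonregular design can have higher resolution and projectivity, but its words usually have to be found by computing sums over the runs.

Xu and Wong [15] introduced nonregular designs built from linear codes over $Z_4$, the integers modulo 4. Phoa and Xu [9] found all words of the quarter fractions in this family and used them to identify optimal designs. Their proof adds one row of the generator matrix at a time. It rests on four lemmas about the resulting recursions, with two more for half-fractions. Zhang, Phoa, Mukerjee and Xu [17] replaced the induction by a trigonometric representation, which also covers one-eighth and one-sixteenth fractions. There each $J$-characteristic is an $n$-fold sum of products of sines and cosines, evaluated according to the type of the column set. Phoa [8] developed a code arithmetic for smaller fractions. Mukerjee and Tang [7] wrote the Gray map in powers of $\sqrt{-1}$ to study the row moments of highly fractionated designs. Wang and Mee [13] characterized quaternary code designs as parallel flats designs.

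In this paper, we work with the one parity check of the code instead of its $n$ generators. The check becomes a defining relation $W=1$, and the powers $1,W,W^2,W^3$ play the role of the defining contrast subgroup. The main theorem of [9], Theorem 1 below, is then read off from one product. No induction is needed and no sum over runs is evaluated. Column sets that are not words need no separate argument, since they do not appear in the expansion.

The ingredients are known. Indicator functions of two-level designs are due to Fontana, Pistone and Rogantin [4] and Ye [16]. Pistone and Rogantin [10] expressed the indicator of a regular multilevel fraction as an average of characters. The representation of $Z_4$ by complex numbers is standard in coding theory [6], and formula (3) below is an inverted form of the representations of the Gray map in [7, 17]. Our contribution is the proof obtained by combining them; the theorems belong to [9].

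Section 2 states the results on words and projectivity, and Section 3 states the optimality results. The proofs are in Section 4. They use no result from the papers cited.

We close this section with the notation. Let $D$ be an $N\times m$ matrix with entries $\pm1$, whose rows are runs and whose columns are factors. For a set $s$ of columns and $z\in\{\pm1\}^m$, write $z^s=\prod_{l\in s}z_l$. The *$J$-characteristic* $J(s)$ is the sum of $z^s$ over the runs, and $\rho(s)=|J(s)|/N$ is the *aliasing index*. A nonempty $s$ with $\rho(s)>0$ is a *word* of length $|s|$, and the word is *complete* if $\rho(s)=1$.

The *resolution* [3] is the minimum $R$ of $|s|+1-\rho(s)$ over all words. The *wordlength pattern* is $(A_1,\ldots,A_m)$, where $A_k=\sum_{|s|=k}\rho(s)^2$. A design has *minimum aberration* [12] if this vector is lexicographically smallest. The *projectivity* [1], written $\mathrm{pr}(D)$, is the largest $t$ such that every assignment of levels to any $t$ columns occurs in some run.

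Let $F(z)$ be the number of times that $z$ occurs as a run, and let $\mathrm E$ denote the average over $\{\pm1\}^m$. The monomials $z^s$ form an orthonormal basis under $\mathrm E$, and $\mathrm E(Fz^s)=J(s)/2^m$. For a quarter fraction, that is, when $N=2^{m-2}$, this gives

$$
4F(z)=\sum_s \frac{J(s)}{N}\,z^s. \tag{1}
$$

Thus *the words are the nonconstant monomials of $4F$, and the aliasing indexes are the absolute values of their coefficients.*

## 2. Words and projections of quarter-fraction designs

### 2.1. The code and its Gray image

Fix $v=(v_1,\ldots,v_n)^T\in Z_4^n$. The matrix $G=(v,I_n)$ generates the code of all $(c_0,\ldots,c_n)\in Z_4^{n+1}$ with $c_0=\sum_{j=1}^n v_jc_j$. The Gray map

$$
0\mapsto(1,1),\qquad 1\mapsto(1,-1),\qquad 2\mapsto(-1,-1),\qquad 3\mapsto(-1,1)
$$

sends each $c_j$ to a pair of levels $(x_j,y_j)$. The image of the code is a design $D$ with $2^{2n}$ runs and $2n+2$ factors.

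Let $p$ be the number of entries of $v$ equal to 1 or 3, and let $q$ be the number equal to 2. In the notation of [9], $p=f_1+f_3$ and $q=f_2$. Put

$$
O=\{0\}\cup\{j:v_j=1\text{ or }3\},\qquad T=\{j:v_j=2\},
$$

so that $|O|=p+1$ and $|T|=q$. We call the $j$th pair and its two columns *odd* if $j\in O$, *even* if $j\in T$, and *idle* otherwise.

Replacing $c_j$ by $-c_j$ only interchanges the columns $x_j$ and $y_j$. We do this for $j=0$ and for each $j$ with $v_j=3$. The runs of $D$ are then the Gray images of the solutions of

$$
\sigma:=\sum_{j\in O}c_j+2\sum_{j\in T}c_j\equiv0\pmod 4. \tag{2}
$$

### 2.2. The case of $2^{2n}$ runs

Throughout, let

$$
k_1=p+2q+1,\qquad k_2=2p+2,\qquad \rho=2^{-\lfloor p/2\rfloor}.
$$

**Theorem 1** ([9], Theorem 1). *The words of $D$ are one complete word of length $k_2$ and $2/\rho^2$ further words of length $k_1$ and aliasing index $\rho$. The first consists of all odd columns. Each of the others consists of all even columns and one column from each odd pair.*

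**Example 1.** For $v=(1,1,2)^T$, the expansion in the proof of Theorem 1 reads

$$
\begin{aligned}
4F=1+x_0y_0x_1y_1x_2y_2+\tfrac12x_3y_3\,(&x_0y_1y_2+y_0x_1y_2+y_0y_1x_2-y_0y_1y_2\\
&+y_0x_1x_2+x_0y_1x_2+x_0x_1y_2-x_0x_1x_2).
\end{aligned}
$$

It shows a complete word of length 6 and eight words of length 5 with aliasing index $1/2$.

**Corollary 1.** *The resolution of $D$ is $\min(k_2,\,k_1+1-\rho)$. Its wordlength pattern is obtained by adding 2 to the zero vector at position $k_1$ and 1 at position $k_2$.*

**Theorem 2** ([9], Theorem 2). *If $q>0$, then $\mathrm{pr}(D)=2p+1$. If $q=0$ and $p>0$, then $\mathrm{pr}(D)=2p-1$.*

### 2.3. The case of $2^{2n-1}$ runs

Let $v\ne0$. By Theorem 1, $D$ has no word of length 1, so every column is balanced. Choose a *branching column*, keep the runs in which it has a given level, and delete it. The resulting *half-fraction* $D'$ has $2^{2n-1}$ runs and $2n+1$ factors.

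**Theorem 3** ([9], Theorem 3). *The words of $D'$ are those of $D$ with the branching column deleted wherever it occurs, and the aliasing indexes are unchanged. In particular:*

(a) *If the branching column is odd, $D'$ has one complete word of length $k_2-1$, and $1/\rho^2$ words of index $\rho$ at each of the lengths $k_1-1$ and $k_1$.*

(b) *If it is even, $D'$ has one complete word of length $k_2$, and $2/\rho^2$ words of index $\rho$ and length $k_1-1$.*

**Theorem 4** ([9], Theorem 4).

(a) *If the branching column is odd and $p>0$, then $\mathrm{pr}(D')=2p$ for $q>0$ and $\mathrm{pr}(D')=2p-2$ for $q=0$.*

(b) *If it is even and $q>1$, then $\mathrm{pr}(D')=2p+1$.*

(c) *If it is even, $q=1$ and $p>0$, then $\mathrm{pr}(D')=2p$.*

The condition $p>0$ in (c) is not stated in [9], but it is necessary. For $v=(2)$, the two runs of $D'$ are negatives of each other, so the projectivity is 1 rather than 0.

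## 3. Optimal designs

Table 1 lists the designs selected in Theorems 5, 6 and 8 of [9]. None has idle columns. Their wordlength patterns and resolutions follow by substituting $p$ and $q$ in Theorems 1 and 3.

**Table 1.** *Optimal designs with $m$ factors and $2^{m-2}$ runs, $k\ge1$ (a: aberration; r: resolution)*

| $m$ | $p$ | $q$ | Branching | Nonzero $A_i$ | $R$ | Criterion |
|---|---|---|---|---|---|---|
| $6k-1$ | $2k-1$ | $k$ | even | $A_{4k-1}=2,\ A_{4k}=1$ | $4k-2^{1-k}$ | a, r |
| $6k$ | $2k-1$ | $k$ | none | $A_{4k}=3$ | $4k$ | a, r |
| $6k+1$ | $2k$ | $k$ | odd | $A_{4k}=1,\ A_{4k+1}=2$ | $4k+1-2^{-k}$ | a, r |
| $6k+2$ | $2k$ | $k$ | none | $A_{4k+1}=2,\ A_{4k+2}=1$ | $4k+2-2^{-k}$ | a, r |
| $6k+3$ | $2k$ | $k+1$ | even | $A_{4k+2}=3$ | $4k+2$ | a, r |
| $6k+4$ | $2k$ | $k+1$ | none | $A_{4k+2}=1,\ A_{4k+3}=2$ | $4k+2$ | a |
| $6k+4$ | $2k+1$ | $k$ | none | $A_{4k+2}=2,\ A_{4k+4}=1$ | $4k+3-2^{-k}$ | r |

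**Theorem 5** ([9], Theorems 5 and 8). *Each design marked "r" has maximum resolution among the designs of its size that are generated by a matrix $(v,I_n)$ or are half-fractions of such designs.*

**Theorem 6** ([9], Theorems 6–10). *Among all two-level designs with $m\ge4$ factors and $2^{m-2}$ runs, repeated runs allowed:*

(a) *the designs marked "a" have minimum aberration;*

(b) *the maximum projectivity is $m-3$, and it is attained by the designs $D$ with $(p,q)=(n-1,1)$ or $(n,0)$ and by all their half-fractions.*

The restriction $m\ge4$ excludes only the two-run case, where the example following Theorem 4 shows that (b) fails. In [9], the bounds needed for Theorem 6 are quoted from Xu [14] and from the theory of orthogonal arrays. Here both follow from Lemma 2.

## 4. Proofs

Theorems 1 and 3 need only (1) and (2). The two lemmas below serve the projectivity and optimality results.

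### 4.1. Two lemmas

**Lemma 1.** (a) *An assignment of levels to some columns of $D$ occurs in a run if it leaves free either three odd columns, or one odd and one even column.*

(b) *Let $p>0$. Any level of any odd column extends to an assignment of $2p$ odd columns that forces $\sum_{j\in O}c_j\not\equiv0\pmod 4$.*

*Proof.* The conditions $x_j=1$, $y_j=-1$, $x_j=-1$ and $y_j=1$ say that $c_j$ lies in $\{0,1\}$, $\{1,2\}$, $\{2,3\}$ and $\{3,0\}$, respectively.

(a) If a whole odd pair is free, its $c_j$ can be chosen to satisfy (2). Otherwise, each free odd column lets its own term of $\sigma$ take two consecutive values. A free even column lets its term take both values 0 and 2. Since $\{0,1\}+\{0,1\}+\{0,1\}=\{0,1\}+\{0,2\}=Z_4$, we can make $\sigma\equiv0$.

(b) The given level confines its $c_j$ to some $\{a,a+1\}$. Use one column of a second odd pair to confine that coordinate to $\{1-a,2-a\}$. Set the other $p-1$ coordinates in $O$ to 0. This assigns $2p$ columns, and the sum lies in $\{1,2,3\}$. □

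The bound in the next lemma is due to Xu [14]. The proof is a small instance of Delsarte's linear programming method [2], and its second inequality is the one behind Friedman's bound [5].

**Lemma 2.** *Let $m\geq 4$ and $r=\lfloor2m/3\rfloor$. If a design with $m$ factors and $2^{m-2}$ runs has $A_1=\cdots=A_{r-1}=0$, then $A_r\ge3r+3-2m>0$. If equality holds, then $A_{r+1}=2m-3r$ and $A_k=0$ for $k>r+1$.*

*Proof.* Put $g=4F$ and $S=\sum_{k\ge1}A_k$. Let $g_l$ be $g$ with its $l$th variable negated. Since $F$ takes nonnegative integer values, (1) and orthonormality give

$$
1+S=\mathrm E(g^2)\ge4\,\mathrm E(g)=4,\qquad
m+\sum_{k\ge1}(m-2k)A_k=\sum_{l=1}^m\mathrm E(gg_l)\ge0.
$$

Hence $S\ge3$ and $\sum_k kA_k\le m(1+S)/2\le2mS/3$. As $r+1>2m/3$, it follows that

$$
A_r\ge\sum_{k\ge1}(r+1-k)A_k\ge(r+1-2m/3)S\ge3r+3-2m>0.
$$

Equality forces $A_k=0$ for $k>r+1$ and $S=3$, which determines $A_{r+1}$. □

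### 4.2. Proofs of the theorems

**Proof of Theorem 1.** Let $i=\sqrt{-1}$. The four values of the Gray map satisfy

$$
i^{c_j}=\frac{y_j+ix_j}{1+i},\qquad (-1)^{c_j}=x_jy_j. \tag{3}
$$

Put $W=i^\sigma$, with $\sigma$ as in (2). Then

$$
W=\prod_{j\in T}x_jy_j\prod_{j\in O}\frac{y_j+ix_j}{1+i},\qquad W^2=\prod_{j\in O}x_jy_j.
$$

The design is the set of points where $W=1$. Since $W$ is a fourth root of unity,

$$
4F=1+W+W^2+W^3=1+W^2+2\operatorname{Re}W. \tag{4}
$$

The monomial $W^2$ is the complete word of length $k_2$. Multiplying out $W$ gives one monomial of degree $k_1$ for each $u\subseteq O$, namely

$$
M_u=\prod_{j\in T}x_jy_j\prod_{j\in u}x_j\prod_{j\in O\setminus u}y_j.
$$

The monomials $1$, $W^2$ and $M_u$ are all distinct. Since $1+i=\sqrt2\,e^{i\pi/4}$, the coefficient of $M_u$ in (4) is

$$
2\operatorname{Re}\frac{i^{|u|}}{(1+i)^{p+1}}=2^{(1-p)/2}\cos\frac{(2|u|-p-1)\pi}{4}.
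$$

If $p$ is even, the cosine is $\pm2^{-1/2}$ for all $2^{p+1}$ subsets $u$. If $p$ is odd, it is $\pm1$ for the $2^p$ subsets with $|u|\equiv(p+1)/2\pmod2$, and 0 for the rest. In both cases there are $2/\rho^2$ nonzero coefficients, each equal to $\pm\rho$. By (1), this is the theorem. □

**Proof of Theorem 2.** Let $q>0$. An assignment of $2p+1$ columns leaves free at least one odd column, and at least $2q+1\ge3$ columns that are odd or even. Lemma 1(a) gives $\mathrm{pr}(D)\ge2p+1$. The complete word of length $2p+2$ gives the reverse inequality.

Let $q=0<p$. An assignment of $2p-1$ columns leaves at least three odd columns free, so it occurs in a run. By (2), the assignment of $2p$ columns in Lemma 1(b) does not. □

**Proof of Theorem 3.** The function $4F$ for $D'$ is obtained from (4) by setting the branching variable to $1$ or $-1$. Two monomials can merge only if they differ in that variable alone. But $1$ and $W^2$ differ in $k_2\ge2$ variables, each $M_u$ differs from both in $k_1\ge2$ variables, and two of the $M_u$ differ in an even number of variables. So nothing merges, and the first assertion follows from (1).

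An even column occurs in every $M_u$ and not in $W^2$. An odd column occurs in $W^2$ and in half of the words $M_u$. Indeed, these words are indexed either by all subsets of $O$ or, when $p$ is odd and so $|O|\ge2$, by the subsets of one parity. □

**Proof of Theorem 4.** Branching assigns one column, so $\mathrm{pr}(D')\ge\mathrm{pr}(D)-1$. This gives the lower bounds in (a) and (c). In (b), assigning the branching column and $2p+1$ others leaves free at least one odd column, and at least $2q\ge4$ columns that are odd or even. So Lemma 1(a) applies.

The complete word in Theorem 3 gives the upper bounds in (b) and in (a) with $q>0$. For (a) with $q=0$, apply Lemma 1(b) to the branching column and its level. This yields an assignment of $2p-1$ columns that is missing from $D'$. For (c), take any assignment from Lemma 1(b), and give the partner of the branching column the branching level. Then $2c_j\equiv0$ for the even pair, so this assignment of $2p+1$ columns is missing from $D'$. □

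**Proof of Theorem 5.** If $v=0$, there is a constant column and $R=1$. Otherwise, by Theorems 1 and 3, a competing design has a complete word of length at most $2p+2$ and a word of index $\rho$ and length at most $m-1-p$. The latter bound uses $p+q\le n$, or $p+q\le n-1$ when the branching column is idle. Hence

$$
R\le\min\bigl(2p+2,\ m-p-2^{-\lfloor p/2\rfloor}\bigr).
$$

Let $r=\lfloor2m/3\rfloor$ and $p_0=m-1-r$, so that $2p_0\le r\le2p_0+2$. The right-hand side is at most $r$ for $p\ne p_0$ and at least $r$ for $p=p_0$. Each design marked "r" has $p=p_0$ and attains it. □

**Proof of Theorem 6.** (a) With $r=\lfloor2m/3\rfloor$, each design marked "a" has $A_r=3r+3-2m$, $A_{r+1}=2m-3r$ and all other $A_k=0$. By Lemma 2, no design has a lexicographically smaller pattern.

(b) By Theorem 2 and $\mathrm{pr}(D')\ge\mathrm{pr}(D)-1$, the stated designs have projectivity at least $m-3$. Suppose a design with $2^{m-2}$ runs had projectivity at least $m-2$. Every projection onto $m-2$ columns would be an unreplicated full factorial, so $A_1=\cdots=A_{m-2}=0$. This contradicts Lemma 2, because $r\le m-2$ for $m\ge4$. □

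## References

[1] Box, G. E. P. and Tyssedal, J. (1996). Projective properties of certain orthogonal arrays. *Biometrika* **83** 950–955.

[2] Delsarte, P. (1973). An algebraic approach to the association schemes of coding theory. *Philips Res. Rep. Suppl.* **10**.

[3] Deng, L.-Y. and Tang, B. (1999). Generalized resolution and minimum aberration criteria for Plackett–Burman and other nonregular factorial designs. *Statist. Sinica* **9** 1071–1082.

[4] Fontana, R., Pistone, G. and Rogantin, M. P. (2000). Classification of two-level factorial fractions. *J. Statist. Plann. Inference* **87** 149–172.

[5] Friedman, J. (1992). On the bit extraction problem. In *Proc. 33rd IEEE Symposium on Foundations of Computer Science* 314–319.

[6] Hammons, A. R., Jr., Kumar, P. V., Calderbank, A. R., Sloane, N. J. A. and Solé, P. (1994). The $Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes. *IEEE Trans. Inform. Theory* **40** 301–319.

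[7] Mukerjee, R. and Tang, B. (2013). A complementary set theory for quaternary code designs. *Ann. Statist.* **41** 2768–2785.

[8] Phoa, F. K. H. (2012). A code arithmetic approach for quaternary code designs and its application to (1/64)th-fractions. *Ann. Statist.* **40** 3161–3175.

[9] Phoa, F. K. H. and Xu, H. (2009). Quarter-fraction factorial designs constructed via quaternary codes. *Ann. Statist.* **37** 2561–2581.

[10] Pistone, G. and Rogantin, M. P. (2008). Indicator function and complex coding for mixed fractional factorial designs. *J. Statist. Plann. Inference* **138** 787–802.

[11] Xu, H., Phoa, F. K. H. and Wong, W. K. (2009). Recent developments in nonregular fractional factorial designs. *Stat. Surv.* **3** 18–46. (A survey of the background.)

[12] Tang, B. and Deng, L.-Y. (1999). Minimum $G_2$-aberration for nonregular fractional factorial designs. *Ann. Statist.* **27** 1914–1926.

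[13] Wang, C. and Mee, R. W. (2021). Two-level parallel flats designs. *Ann. Statist.* **49** 3015–3042.

[14] Xu, H. (2005). Some nonregular designs from the Nordstrom–Robinson code and their statistical properties. *Biometrika* **92** 385–397.

[15] Xu, H. and Wong, A. (2007). Two-level nonregular designs from quaternary linear codes. *Statist. Sinica* **17** 1191–1213.

[16] Ye, K. Q. (2003). Indicator function and its application in two-level factorial designs. *Ann. Statist.* **31** 984–994.

[17] Zhang, R., Phoa, F. K. H., Mukerjee, R. and Xu, H. (2011). A trigonometric approach to quaternary code designs with application to one-eighth and one-sixteenth fractions. *Ann. Statist.* **39** 931–955.
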